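\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline\Omega}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\begin{center}
{\Large\bf Optimal Regularity in the Neumann Problem\\[3pt] for Degenerate Hessian Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Neumann problem for the $k$-Hessian equation on a uniformly convex domain has a solution of class $C^{1,1}$ up to the boundary whenever the $(k-1)$-st root of the nonnegative right hand side is Lipschitz and semiconvex. This removes the positivity assumption from a theorem of Ma and Qiu \cite{MQ} and settles, for these equations, the degenerate case of a conjecture of Trudinger \cite{Tr}. The estimate extends to a wide class of concave operators. We also construct a counterexample for all larger exponents.
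\end{abstract}

\section{Introduction}

Boundary value problems for elliptic functions of the eigenvalues of the Hessian have been studied intensively since the papers of Caffarelli, Nirenberg and Spruck \cite{CNS} and of Lions, Trudinger and Urbas \cite{LTU}. The decisive step in solving them is a bound for the second derivatives up to the boundary. When the right hand side has zeros, the equation loses ellipticity, and such a bound is in general all the regularity that remains.

Let $\Om\subset\R^n$ be a bounded domain with outer unit normal $\nu$, and let $2\le k\le n$. Our subject is the Neumann problem
\begin{equation}\label{neu}
\sigma_k(D^2u)=f\ge0\quad\text{in }\Om,\qquad u_\nu=\vp(x,u)\quad\text{on }\pa\Om ,
\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. Put $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. A function $u\in C^{1,1}(\Omb)$ is called {\it admissible} if $D^2u\in\overline\Gamma_k$ almost everywhere, and the equation is also understood almost everywhere. We write $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ for the principal curvatures of $\pa\Om$ and $\kappa_{\min},\kappa_{\max}$ for the extreme ones at a given point. The domain is {\it strictly $(k-1)$-convex} if $\sigma_j(\kappa)>0$ for $j\le k-1$.

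For $k=n$ and $f>0$ the problem was solved in \cite{LTU}. In 1987 Trudinger \cite{Tr} treated concave orthogonally invariant equations in a {\it ball}, allowing the right hand side to vanish, and he conjectured that the ball can be replaced by any smooth uniformly convex domain. Ma and Qiu \cite{MQ} confirmed this for (\ref{neu}) when $f>0$, and Qiu and Xia \cite{QX} added the case in which $\vp$ does not depend on $u$. Further nondegenerate results can be found in \cite{CZ,De,GX,Ly3}. The second order estimate of \cite{MQ} depends on $\min f$.

This leaves two questions about the degenerate equation: whether the solution is $C^{1,1}$ up to the boundary, and which condition on $f$ is the right one. Concavity of $\sigma_k^{1/k}$ suggests a condition on $f^{1/k}$. We show that it is enough for $g=f^{1/(k-1)}$ to be Lipschitz and semiconvex:
\begin{equation}\label{g}
g\ge 0,\qquad \|g\|_{C^{0,1}(\Omb)}\le B,\qquad D^2g\ge -BI\ \text{ in the sense of distributions in }\Om .
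\end{equation}
On the boundary data we assume, for some constant $\gamma>0$, that
\begin{equation}\label{phi}
\vp=\vp(x,z)\in C^3(\Omb\times\R),\qquad \vp_z\le-\gamma\quad\text{and}\quad \vp_z<2\kappa_{\min}\quad\text{on }\pa\Om\times\R .
\end{equation}
The last inequality is automatic when $\Om$ is convex.

\begin{theorem}\label{main}
Let $\Om$ be a bounded strictly $(k-1)$-convex domain of class $C^4$, and let $\vp$ satisfy (\ref{phi}). If $g=f^{1/(k-1)}$ satisfies (\ref{g}), then (\ref{neu}) has a unique admissible solution $u\in C^{1,1}(\Omb)$. Its norm is bounded in terms of $n,k,\Om,\vp$ and $B$.
\end{theorem}

In particular the theorem applies on every uniformly convex $C^4$ domain when $f^{1/(k-1)}\in C^{1,1}(\Omb)$. No nonnegative extension of this root beyond $\Omb$ is needed, and neither is an inequality of the form $|Dg|^2\le Cg$. Thus $f$ may vanish like ${\rm dist}(x,\pa\Om)^{k-1}$ or like $|x_1|^{k-1}$.

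\medskip

The degenerate Dirichlet problem has a longer history. Krylov \cite{Kr} and Ivochkina, Trudinger and Wang \cite{ITW} proved $C^{1,1}$ regularity when $f^{1/k}\in C^{1,1}$. The exponent $1/(k-1)$ was reached by Guan \cite{Gu} and by Guan, Trudinger and Wang \cite{GTW} for $k=n$, and by Dong \cite{Do} for zero boundary values. The general case was obtained only recently, by Lyu \cite{Ly1,Ly2} and by Jiao, Wang, Yan and Yin \cite{JWYY}. Dinew, Pli\'s and Zhang \cite{DPZ} found the same exponent on compact K\"ahler manifolds.

Less is known for the Neumann condition outside the ball. Shi and Jiang \cite{SJ} treated the Monge-Amp\`ere equation with $f^{1/(n-1)}\in C^{1,1}$, and Mei \cite{Me} considered degenerate Hessian quotient equations. The theory of Jiang and Trudinger \cite{JT} requires either a strictly regular lower order term, which (\ref{neu}) does not have, or strengthened concavity or monotonicity conditions. For $2\le k<n$ we know of no earlier result with the exponent $1/(k-1)$.

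\medskip

Since \cite{Tr} concerns general operators, we carry out the proof in that setting. Let $\Gamma$ be an open convex symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$. Let $F\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ be symmetric, concave and homogeneous of degree one, with $F>0$ and $\pa F/\pa\la_i>0$ in $\Gamma$, and $F=0$ on $\pa\Gamma$. Admissibility now refers to $\overline\Gamma$. The domain is {\it strictly $\Gamma$-convex} if $(\kappa,R)\in\Gamma$ on $\pa\Om$ for some $R>0$. For $\Gamma_k$ this is strict $(k-1)$-convexity. We single out the following property of the cone.
\begin{itemize}
\item[(R)] If $\la\in\pa\Gamma$ has a negative entry, then the inner normal of every supporting hyperplane of $\Gamma$ at $\la$ has only positive entries.
\end{itemize}
All the cones $\Gamma_k$ have this property (Lemma \ref{GammaR}).

\begin{theorem}\label{general}
Let $\Om$ be a bounded $C^4$ domain and assume (\ref{g}) and (\ref{phi}). Suppose that one of the following holds:
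\begin{itemize}
\item[\rm(a)] $\Gamma$ satisfies {\rm(R)} and $\Om$ is strictly $\Gamma$-convex;
\item[\rm(b)] $\Gamma$ is arbitrary and $0<\kappa_{\max}<2\kappa_{\min}$ at every point of $\pa\Om$.
\end{itemize}
Then the problem $F(D^2u)=g$ in $\Om$, $u_\nu=\vp(x,u)$ on $\pa\Om$, has a unique admissible solution $u\in C^{1,1}(\Omb)$.
\end{theorem}

Our argument does not cover cones without (R) on domains that violate (b). The cone $\{\la_i+\la_j>0,\ i\ne j\}$ in $\R^3$ is an example without (R).

\begin{corollary}\label{classical}
Let $\Om$ and the equation be as in Theorem \ref{main} or Theorem \ref{general}, with $\Om$ uniformly convex, and let $\phi\in C^3(\Omb)$. Then there is exactly one $\ell\in\R$ for which the equation has an admissible solution $u\in C^{1,1}(\Omb)$ with $u_\nu=\ell+\phi$ on $\pa\Om$.
\end{corollary}

Our test functions are those of \cite{LTU} and \cite{MQ}, with minor changes. As in \cite{Gu,Do,DPZ}, derivatives of $f$ are absorbed by means of the inequality $\sigma_{k-1}\ge c\,\sigma_1^{1/(k-1)}\sigma_k^{(k-2)/(k-1)}$. In the Dirichlet problem one can apply the maximum principle to $\Delta u$ and use the concavity of $(\sigma_k/\sigma_1)^{1/(k-1)}$. The Neumann condition gives no information on the normal derivative of $\Delta u$, so we have to work with the largest eigenvalue. The main new ingredient, Lemma \ref{key}, supplies the concavity of order $k-1$ that this requires. We combine it with a bound for $u_{\nu\nu}$ by a fraction of the global maximum of the Hessian.

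For the Dirichlet problem the exponent $1/(k-1)$ is sharp by examples of Wang \cite{W1} for $k=n$ and of \cite{DPZ} for all $k$. A different construction shows that it is sharp here too.

\begin{prop}\label{sharp}
For $2\le k\le n$ there is a function $f\ge0$ on the closed unit ball $\overline B_1$ with the following properties. We have $f^\theta\in C^2$ for every $\theta>1/(k-1)$, and $f^{1/(k-1)}\in W^{2,p}$ for every $p<\infty$. The problem (\ref{neu}) with $\vp(x,z)=3x_n^2-z$ has no admissible solution in $C^{1,1}(\overline B_1)$.
\end{prop}

\section{Preliminaries}

We apply $F$ and $\sigma_j$ to symmetric matrices through their eigenvalues $\la_1\ge\dots\ge\la_n$, and we regard the cones as sets of matrices as well. Put $|A|=\max|\la_i|$. Matrices in $\Gamma$ have positive trace, so they satisfy $|A|\le(n-1)\la_1$. The vector $(\la|i)$ is obtained from $\la$ by replacing $\la_i$ with $0$, and $\sigma_0=1$. We shall use the following standard facts (see \cite{CNS,Ga,HS,W2}).
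\begin{enumerate}
\item $F$ is concave and superadditive on matrices in $\overline\Gamma$. For $A\in\Gamma$ and $X\in\overline\Gamma$ the derivatives $F^{ij}=F^{ij}(A)$ satisfy $F^{ij}A_{ij}=F(A)$ and $F^{ij}X_{ij}\ge F(X)$. In particular $\sum F^{ii}\ge F(I)>0$.
\item Put $a^{ij}=F^{ij}/\sum_lF^{ll}$. If $A={\rm diag}(\la_1,\dots,\la_n)$, then $(a^{ij})={\rm diag}(a_1,\dots,a_n)$ with $0<a_1\le\dots\le a_n$ and $\sum a_i=1$.
\item $\overline\Gamma_k=\{\sigma_1\ge0,\dots,\sigma_k\ge0\}$. If $\la\in\overline\Gamma_k$, then $(\la|i)\in\overline\Gamma_{k-1}$. On $\overline\Gamma_2$ we have $\sum\la_i^2\le\sigma_1^2$.
\item (Newton-Maclaurin) Every real vector satisfies $k\,\sigma_k\sigma_{k-2}\le(k-1)\sigma_{k-1}^2$. On $\Gamma_k$,
\begin{equation}\label{mac}
\sigma_j\ge c(n,k)\,\sigma_1^{\frac{k-j}{k-1}}\sigma_k^{\frac{j-1}{k-1}},\qquad 1\le j\le k .
\end{equation}
\item The quotient $q=\sigma_{k-1}/\sigma_{k-2}$ is positive and concave, hence superadditive, on $\Gamma_{k-1}$.
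\item (G\aa rding) If $A\in\Gamma_k$ and $\eta$ is symmetric, then $\sigma_k(A+t\eta)=\sigma_k(A)\prod_{i=1}^k(1+t\mu_i)$ with real $\mu_i$. The matrix $\alpha\eta+\beta A$ belongs to $\Gamma_k$ if and only if $\alpha\mu_i+\beta>0$ for all $i$.
\end{enumerate}

The first two lemmas are variants of inequalities of Lin and Trudinger \cite{LT} and of Chou and Wang \cite{CW}.

\begin{lemma}\label{neg}
If $X\in\Gamma_k$, then $-\la_n(X)\le(k-1)\,q(X)$.
\end{lemma}
\begin{proof}
We may assume that $\la_n=-t<0$. Let $s_j=\sigma_j(\la|n)$. Since $\sigma_j(\la)=s_j-ts_{j-1}>0$ for $1\le j\le k$, the numbers $s_0,\dots,s_k$ are positive. Moreover $t<s_k/s_{k-1}\le\frac{k-1}{k}s_{k-1}/s_{k-2}$ by Newton's inequality. Hence
\[
\sigma_{k-1}(\la)=s_{k-1}-ts_{k-2}\ge\frac{t\,s_{k-2}}{k-1}\ge\frac{t\,\sigma_{k-2}(\la)}{k-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{GammaR}
The cone $\Gamma_k$ satisfies {\rm(R)}.
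\end{lemma}
\begin{proof}
Apply Lemma \ref{neg} in $\Gamma_2,\dots,\Gamma_k$ and pass to the closure. This shows that $\sigma_1,\dots,\sigma_{k-1}$ are positive at every point of $\overline\Gamma_k$ with a negative entry. Near such a point $\la\in\pa\Gamma_k$ the cone is therefore $\{\sigma_k>0\}$, and it suffices to show that $\pa\sigma_k/\pa\la_i=\sigma_{k-1}(\la|i)>0$ for all $i$.

If $\la_i\le0$, then $\sigma_{k-1}(\la|i)=\sigma_{k-1}(\la)-\la_i\sigma_{k-2}(\la|i)>0$. Suppose that $\la_i>0$ and $\sigma_{k-1}(\la|i)=0$. Then $\sigma_k(\la|i)=\sigma_k(\la)\ge0$, so $(\la|i)$ is a point of $\overline\Gamma_k$ with a negative entry. Thus $\sigma_{k-1}(\la|i)>0$, a contradiction.
\end{proof}

Property (R) enters the estimates in the following form.

\begin{lemma}\label{Rlemma}
Assume {\rm(R)}. For every $\delta>0$ there is $C_\delta=C(\delta,F,B)$ such that
\[
\sum_i a_i|\la_i|\le(\delta+C_\delta\,a_1)|A|\qquad\text{whenever }A\in\Gamma,\ F(A)\le1+B,\ |A|\ge C_\delta .
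\]
\end{lemma}
\begin{proof}
Otherwise there are matrices $A_m$ that violate the claim with $C_\delta=m$. Along a subsequence, the eigenvalues of $A_m/|A_m|$ converge to some $\la\in\overline\Gamma$, and the vectors $(a_1,\dots,a_n)$ converge to some $a$. The left hand side is at most $|A_m|$, so in the limit $a_1=0$. We also have $\sum a_i|\la_i|\ge\delta$.

By fact 1, $a\cdot\la'\ge0$ for all $\la'\in\Gamma$. Also $a\cdot\la=0$, because $0\le a^{ij}(A_m)_{ij}\le(1+B)/F(I)$ and $|A_m|\to\infty$. So $a$ is the inner normal of a supporting hyperplane at $\la\in\pa\Gamma$. By (R), $\la$ has no negative entry. Then $\sum a_i|\la_i|=a\cdot\la=0$, a contradiction.
\end{proof}

Concavity of $\sigma_k^{1/k}$ gives the next inequality with $\frac{k-1}{k}$ in place of $\frac{k-2}{k-1}$ and with no error terms. The smaller constant is what allows us to assume only (\ref{g}).

\begin{lemma}\label{key}
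Let $A\in\Gamma_k$, let $\xi$ be a unit vector with $A_{\xi\xi}\ge\la_1(A)/2$, and let $\eta$ be a symmetric matrix. Write $\sigma_j=\sigma_j(A)$, and let $p',p''$ be the first two derivatives of $\sigma_k(A+t\eta)$ at $t=0$. Then
\[
p''\le\frac{k-2}{k-1}\,\frac{(p')^2}{\sigma_k}+\frac{C(n,k)}{\sigma_1}\Big(|p'|\,|\eta_{\xi\xi}|+E\,(p')^2\Big),
\qquad
E=\begin{cases}\dfrac{\sigma_{k-1}}{\sigma_k\,\sigma_{k-2}},&k\ge3,\\[10pt] 1/\sigma_1,&k=2.\end{cases}
\]
\end{lemma}
\begin{proof}
Replacing $\eta$ by $-\eta$ if necessary, we assume that $p'\ge0$. Let $\mu_1\ge\dots\ge\mu_k$ be as in fact 6 and put $S=\sum\mu_i$. Then $p'=\sigma_kS$, and
\[
p''=\sigma_k\Big(S^2-\sum\mu_i^2\Big)\le\sigma_k\Big(S^2-\frac{(S-\mu_k)^2}{k-1}\Big)\le\frac{k-2}{k-1}\,\frac{(p')^2}{\sigma_k}+\frac{2\mu_k\,p'}{k-1}.
\]
This proves the lemma if $\mu_k\le0$. Let $\mu_k>0$ and $X=\eta-\mu_kA$. By fact 6, $X+tA\in\Gamma_k$ for $t>0$, and $SA-X\in\Gamma_k$. We have $\mu_kA_{\xi\xi}=\eta_{\xi\xi}-X_{\xi\xi}$ and $A_{\xi\xi}\ge\sigma_1/(2n)$. It therefore remains to show that
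\begin{equation}\label{claim}
-X_{\xi\xi}\le C\,E\,p' .
\end{equation}

Let $k\ge3$. Superadditivity of $q$ and Lemma \ref{neg} give
\[
(S+t)\,q(A)\ge q(X+tA)+q(SA-X)\ge-\frac{\la_n(X+tA)}{k-1}.
\]
Letting $t\to0$ we get $-X_{\xi\xi}\le(k-1)S\,q(A)=(k-1)Ep'$.

Let $k=2$. We may assume that $X_{\xi\xi}<0$. Denote the Hilbert-Schmidt norm by $\|\cdot\|$. By fact 3,
\begin{align*}
p'\ \ge\ p'-2\mu_2\sigma_2&=\sigma_1(A)\sigma_1(X)-{\rm tr}(AX)\ \ge\ \|A\|\,\|X\|-{\rm tr}(AX)\\
&=\frac{\|A\|\,\|X\|}{2}\,\Big\|\frac{A}{\|A\|}-\frac{X}{\|X\|}\Big\|^2\ \ge\ \frac{\|X\|\,A_{\xi\xi}^2}{2\|A\|}\ \ge\ \frac{\|X\|\,\sigma_1}{8n^2}.
\end{align*}
This is (\ref{claim}) again.
\end{proof}

Finally we record the comparison principle in the form that we need.

\begin{lemma}\label{comp}
Let $u,w\in W^{2,p}(\Om)$, $p>n$. Suppose that almost everywhere their Hessians lie in $\overline\Gamma$ and $F(D^2w)\ge F(D^2u)$. Then for $\ep>0$ the function $w-u+\ep|x|^2$ attains its maximum at a point of $\pa\Om$, and there $w_\nu-u_\nu\ge-2\ep\,x\cdot\nu$. If moreover $w_\nu\le\vp(x,w)$ and $u_\nu\ge\vp(x,u)$ on $\pa\Om$, where $\vp_z\le-\gamma<0$, then $w\le u$.
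\end{lemma}
\begin{proof}
By Bony's maximum principle \cite{Bo}, an interior maximum would give a set of positive measure on which $D^2(w-u+\ep|x|^2)\le\ep I$. On this set $F(D^2u)\ge F(D^2w)+\ep F(I)$, which is impossible. This proves the first assertion. Under the additional assumptions, $\vp(x,w)-\vp(x,u)\ge-C\ep$ at the maximum point, so $w-u\le C\ep/\gamma$ there. Now let $\ep\to0$.
\end{proof}

\noindent{\bf Notation.} We put $d={\rm dist}(\cdot,\pa\Om)$, fix $\rho\in C^4(\Omb)$ equal to $-d$ near $\pa\Om$, and set $N=D\rho$. Near the boundary $N$ is a unit field which extends $\nu$ and is constant along the normals. There $D^2\rho$ has the eigenvalue $0$ in the direction $N$, and its other eigenvalues are $\kappa_i/(1-\kappa_id)$. Positive constants $c,C,C_1,\dots$, and those implicit in $O(\cdot)$, depend only on the data listed in the statement being proved.

\section{The main estimate}

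To treat both theorems at once, we consider the problem
\begin{equation}\label{eq}
F(D^2u)=\psi\quad\text{in }\Om,\qquad u_\nu=\vp(x,u)\quad\text{on }\pa\Om,
\end{equation}
in one of the two settings
\[
\text{(I)}\quad F=\sigma_k^{1/k},\ \ \Gamma=\Gamma_k,\ \ \psi=g^{(k-1)/k};\qquad\qquad\text{(II)}\quad F\text{ general},\ \ \psi=g .
\]
By Lemma \ref{GammaR}, Theorem \ref{main} corresponds to setting (I) with assumption (a).

\begin{theorem}\label{apriori}
Let $\Om$ be a bounded $C^4$ domain for which {\rm(a)} or {\rm(b)} holds. Let $g\in C^2(\Omb)$ be positive and satisfy (\ref{g}). Let $u\in C^4(\Om)\cap C^3(\Omb)$ be an admissible solution of (\ref{eq}) with $|u|\le M_0$. Assume that $\vp\in C^3$ and that $\vp_z\le0$ and $2\kappa_{\min}-\vp_z\ge\gamma_0>0$ on $\pa\Om\times[-M_0,M_0]$. Then
\[
\|u\|_{C^2(\Omb)}\le C,
\]
where $C$ depends only on $F,\Om,B,M_0,\gamma_0$ and the $C^3$ norm of $\vp$ on $\Omb\times[-M_0,M_0]$.
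\end{theorem}

The constant does not depend on $\inf g$. We first deduce the existence results of the Introduction.

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Uniqueness follows from Lemma \ref{comp}. The same lemma bounds $|u|$, since a large constant is a supersolution and $C_1|x|^2-C_2$ is a subsolution for $C_2\gg C_1\gg1$.

Assume first that $g\in C^3(\Omb)$ is positive. Let $u_0=|x|^2/2$. It solves the equation for a suitable constant $g_0>0$. For $t\in[0,1]$ consider (\ref{eq}) with the data
\[
g_t=tg+(1-t)g_0,\qquad \vp_t(x,z)=\vp(x,z)+(1-t)\big(x\cdot N-\vp(x,u_0(x))\big).
\]
For $t=0$ the solution is $u_0$. The set of $t$ for which there is an admissible solution in $C^{2,\alpha}(\Omb)$ is open, because $\vp_z<0$ makes the linearized problem uniquely solvable \cite[Theorem 6.31]{GT}. By Schauder theory such solutions lie in $C^4(\Om)\cap C^3(\Omb)$, so Theorem \ref{apriori} bounds them in $C^2(\Omb)$. As $g_t$ is bounded below and $F=0$ on $\pa\Gamma$, their Hessians stay in a compact subset of $\Gamma$. For concave uniformly elliptic equations with an oblique boundary condition, a $C^2(\Omb)$ bound implies a H\"older bound for $D^2u$ on $\Omb$ \cite{LiT}. Together with Schauder theory this shows that the set of $t$ is closed. Hence (\ref{eq}) is solvable.

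For general $g$ put $g_\ep(x)=\ep+(g*\chi_\delta)(x-\ep N(x))$, where $\chi_\delta$ is a mollifier and $\delta\ll\ep$. These are positive functions in $C^3(\Omb)$. They converge uniformly to $g$ and satisfy (\ref{g}) with $C(1+B)$ in place of $B$. By Theorem \ref{apriori}, a sequence of the corresponding solutions $u_\ep$ converges in $C^1(\Omb)$ to a function $u\in C^{1,1}(\Omb)$. This function satisfies the asserted bound and the boundary condition.

Let $u$ have a second order Taylor polynomial $Q$ at $x\in\Om$, as it does almost everywhere. For $r>0$ the function $u_\ep-Q-\frac r2|\cdot-x|^2$ has local maxima at points tending to $x$. Hence $D^2u(x)+rI\in\Gamma$ and $F(D^2u(x)+rI)\ge\psi(x)$. Thus $D^2u(x)\in\overline\Gamma$ and $F(D^2u(x))\ge\psi(x)$. If the inequality were strict, then $D^2u(x)-rI\in\Gamma$ and $F(D^2u(x)-rI)>\psi(x)$ for small $r$. This contradicts the equation for $u_\ep$ at the local minima of $u_\ep-Q+\frac r2|\cdot-x|^2$ near $x$.
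\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
As in \cite{LTU,QX}, we perturb the boundary condition. Let $u_\ep$ be the solution with the data $g_\ep$ and $\vp=\phi(x)-\ep z$. Comparison with $C/\ep$ and with $C_1|x|^2-C_2/\ep$ gives $|\ep u_\ep|\le C$. Put
\[
m_\ep=\min u_\ep,\qquad \omega_\ep=\max\{1,{\rm osc}\,u_\ep\},\qquad v_\ep=(u_\ep-m_\ep)/\omega_\ep .
\]
Then $0\le v_\ep\le1$. The function $v_\ep$ solves (\ref{eq}) with $g_\ep$ multiplied by a constant not exceeding $1$ and with $\vp=(\phi-\ep m_\ep)/\omega_\ep-\ep z$. Since $\kappa_{\min}>0$, Theorem \ref{apriori} bounds $v_\ep$ in $C^2(\Omb)$ uniformly in $\ep$.

If $\omega_\ep$ were unbounded, a limit of $v_\ep$ would be a subharmonic function in $C^{1,1}(\Omb)$ with zero normal derivative and oscillation $1$. The divergence theorem excludes this. So a sequence of the functions $u_\ep-m_\ep$ converges to a solution, with $\ell=-\lim\ep m_\ep$. The first assertion of Lemma \ref{comp}, applied to two solutions in both orders, shows that $\ell$ is unique.
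\end{proof}

For the rest of the section $u$ is as in Theorem \ref{apriori}. We write $L=a^{ij}(D^2u)\pa_i\pa_j$, and $\la_i$ are the eigenvalues of $D^2u$. Pointwise computations in $\Om$ are made in coordinates that diagonalize $D^2u$.

\begin{lemma}\label{diff}
We have $0\le Lu\le C$ in $\Om$. At every point where $|D^2u|\ge1$,
\begin{equation}\label{first}
|L(Du)|\le C,
\end{equation}
and every unit vector $\xi$ with $u_{\xi\xi}\ge\la_1/2$ at that point satisfies
\begin{equation}\label{second}
Lu_{\xi\xi}\ge-C\Big(1+\frac{|u_{\xi\xi\xi}|}{|D^2u|}\Big).
\end{equation}
\end{lemma}
\begin{proof}
The bound for $Lu$ follows from fact 1. In setting (II) the other two follow by differentiating the equation and using fact 1.

In setting (I) put $f=g^{k-1}$. Then $(n-k+1)\sigma_{k-1}L=\sigma_k^{ij}\pa_i\pa_j$. Since $\sigma_1\ge|D^2u|\ge1$, inequality (\ref{mac}) gives
\[
g^{k-2}\le C\sigma_{k-1},\qquad\text{and}\qquad g^{k-3}\le C\sigma_{k-2}\quad\text{if }k\ge3 .
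\]
Thus $|Df|\le Cg^{k-2}\le C\sigma_{k-1}$, which proves (\ref{first}). Now apply Lemma \ref{key} with $A=D^2u$ and $\eta=D^2u_\xi$. Here $p'=f_\xi$ and $\sigma_k^{ij}u_{\xi\xi ij}=f_{\xi\xi}-p''$. We have
\[
f_{\xi\xi}-\frac{k-2}{k-1}\frac{f_\xi^2}{f}=(k-1)g^{k-2}g_{\xi\xi}\ge-C\sigma_{k-1}.
\]
The first error term is $|f_\xi|\,|u_{\xi\xi\xi}|/\sigma_1\le C\sigma_{k-1}|u_{\xi\xi\xi}|/|D^2u|$. For the second it suffices to check that $Ef_\xi^2\le C\sigma_{k-1}$. When $k\ge3$ this follows from $f_\xi^2/f\le Cg^{k-3}\le C\sigma_{k-2}$. When $k=2$ it follows from $|f_\xi|\le B$ and $\sigma_1\ge1$.
\end{proof}

The lemma says nothing about $L(Du)$ where the Hessian is small. In each step below, the Hessian will turn out to be large at the maximum point.

\begin{proof}[Proof of Theorem \ref{apriori}]
Define
\[
G=N\cdot Du-\vp(x,u),\qquad V=Du-\vp(x,u)N,\qquad P=|V|^2,\qquad Y_i=\vp_{x_i}+\vp_zu_i-\rho_{ij}u_j .
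\]
On $\pa\Om$ the function $G$ vanishes and $V$ is tangential. Differentiating $G$ along the boundary we obtain
\begin{equation}\label{mixed}
u_{\tau\nu}=\tau\cdot Y\quad\text{for tangential }\tau,\qquad\text{and hence}\qquad |P_\nu|=2|V\cdot Y|\le C(1+P)\quad\text{on }\pa\Om .
\end{equation}

{\bf Step 1: the gradient.} We follow \cite{CW,MQ}. Let $h(z)=-\frac13\log(1+M_0-z)$, so that $c\le h'\le\frac13$ and $h''=3(h')^2$ on $[-M_0,M_0]$. Consider a maximum point of
\[
\Phi=\log P+h(u)-K\rho .
\]
It suffices to bound $P$ there, so we assume that $P$ is large. By (\ref{mixed}) we can fix $K$ so that $\Phi_\nu<0$ at all boundary points with $P\ge1$. The maximum point is then interior.

We have $\pa_iV_j=\la_i\delta_{ij}+O(\sqrt P)$. The condition $D\Phi=0$ reads $P_i/P=-h'u_i+K\rho_i$, and so
\[
2\la_iV_i=-h'PV_i+O(P).
\]
Choosing $i$ with $V_i^2\ge P/n$ we find $\la_n\le\la_i\le-cP$. Hence $|\pa_nV|\ge cP$, and (\ref{first}) applies. It gives $|LV|\le C(1+\sum a_iu_i^2)$. Therefore
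\begin{align*}
0\ge L\Phi&=\frac{2\sum a_i|\pa_iV|^2+2V\cdot LV}{P}-\sum a_i\frac{P_i^2}{P^2}+h''\sum a_iu_i^2+h'Lu-KL\rho\\
&\ge\frac{2a_n|\pa_nV|^2}{P}+\Big((h')^2-\frac{C}{\sqrt P}\Big)\sum a_iu_i^2-C\ \ge\ cP-C,
\end{align*}
because $a_n\ge1/n$. Thus $|Du|\le C$ in $\Om$.

\medskip
{\bf Step 2: the double normal derivative.} Put $M=\max_{\Omb}\la_1$. We claim that on $\pa\Om$
\begin{align}
|u_{\nu\nu}|&\le\ep M+C_\ep\quad\text{for every }\ep>0&&\text{under (a)},\label{nna}\\
u_{\nu\nu}&\le\theta M+C\quad\text{for some }\theta=\theta(\Om)<1&&\text{under (b)}.\label{nnb}
\end{align}
As in \cite{MQ}, we use a barrier whose size depends on the unknown bound. By Step 1, $|G|\le C$ and $|DG|\le C(1+|D^2u|)$ in $\Om$, and $G_\nu=u_{\nu\nu}+O(1)$ on $\pa\Om$. By Lemma \ref{diff},
\begin{equation}\label{LG}
LG=2\sum a_i\rho_{ii}\la_i+O(1)\qquad\text{wherever }|D^2u|\ge1 .
\end{equation}
We work in a thin strip $\Om_0=\{0<d<d_0\}$ with the function $b=d-Kd^2$. The constants $K$ and $d_0\le1/(4K)$ are chosen anew in each case. In $\Om_0$ we have $b\ge d/2$ and $|Db|\ge1/2$.

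\smallskip
{\it Case (a).} The eigenvalues of $-D^2b$ are $(1-2Kd)\kappa_i/(1-\kappa_id)$ and $2K$. By strict $\Gamma$-convexity we can fix $K$, $d_0$ and $c_0>0$ so that $-D^2b-c_0I\in\Gamma$ in $\Om_0$. Then $-Lb\ge c_0$ by fact 1. Fix $\delta>0$ and consider, for either sign,
\[
\Psi=e^{\pm G}-1-\Lambda b .
\]
If the constant $\Lambda$ is large, then $\Psi\le0$ on $\pa\Om_0$. Suppose that $\Psi$ has a positive maximum in $\Om_0$. At that point $|DG|\ge c\Lambda$, so $|D^2u|\ge c\Lambda-1$. If $\Lambda$ is large in terms of $\delta$, both (\ref{LG}) and Lemma \ref{Rlemma} apply, and
\[
0\ge L\Psi=e^{\pm G}\Big(\pm LG+\sum a_iG_i^2\Big)-\Lambda Lb\ \ge\ c_0\Lambda-C_1(1+\delta M)+a_1\big(c_1\Lambda^2-C_1C_\delta M\big).
\]
Here $c_1$ and $C_1$ do not depend on $\delta$. Take $\Lambda=(C_1\delta/c_0)M+\Lambda_\delta$, so that $\Lambda^2\ge(C_1\delta/c_0)M\Lambda_\delta$. If $\Lambda_\delta$ is large, independently of $M$, the right hand side is positive. This contradiction shows that $\Psi\le0$ in $\Om_0$. Since $\Psi=0$ on $\pa\Om$, we get $|G_\nu|\le\Lambda$ there. As $\delta$ is arbitrary, (\ref{nna}) follows.

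\smallskip
{\it Case (b).} There is $\alpha\in(\frac12,1)$ such that, near $\pa\Om$, the nonzero eigenvalues of $D^2\rho(x)$ lie in an interval $[m,m/\alpha]$ with $c\le m=m(x)\le C$. Put $H=\sum a_i\rho_{ii}$ and $t=\sum a_iN_i^2$. Then $\rho_{ii}\ge m(1-N_i^2)$ and $m(1-t)\le H\le m/\alpha$. Since $0\le M-\la_i\le nM$,
\[
\sum a_i\rho_{ii}\la_i=MH-\sum a_i\rho_{ii}(M-\la_i)\le MH-m(M-Lu)+nmMt .
\]
So (\ref{LG}) gives $LG\le2(1-\alpha)MH+C_2(1+Mt)$ wherever $|D^2u|\ge1$. On the other hand $-Lb=(1-2Kd)H+2Kt$.

Fix $\theta$ with $2(1-\alpha)<\theta<1$. Then fix $K\ge1$ with $2K\theta\ge C_2$, and $d_0$ with $(1-2Kd_0)\theta\ge2(1-\alpha)$. Consider $\Psi=-G-(\theta M+\Lambda_0)b$. For large $\Lambda_0$ we have $\Psi\le0$ on $\pa\Om_0$. At a positive interior maximum we would have $|D^2u|\ge1$ as before, and
\[
0\ge L\Psi\ge\Lambda_0\Big(\frac H2+2t\Big)-C_2\ge c\Lambda_0-C_2>0 .
\]
Hence $\Psi\le0$ in $\Om_0$ and $G_\nu\le\theta M+\Lambda_0$ on $\pa\Om$. This proves (\ref{nnb}).

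\medskip
{\bf Step 3: the global bound.} For a unit vector $\xi$ put $\xi'=\xi-(\xi\cdot N)N$. Following \cite{LTU}, define
\[
v(x,\xi)=2(\xi\cdot N)\,\xi'\cdot Y,\qquad W(x,\xi)=u_{\xi\xi}-v(x,\xi)+P+K|x|^2,
\]
with a new constant $K\ge1$. Let $W$ attain its maximum on $\Omb\times S^{n-1}$ at $(x_0,\xi)$. Since $v$ and $P$ are bounded,
\begin{equation}\label{large}
u_{\xi\xi}(x_0)\ge\la_1(x_0)-C,\qquad u_{\xi\xi}(x_0)\ge M-CK .
\end{equation}
We may assume that $M$ is large in terms of $K$ and the data. Then $|D^2u|\ge K$ and $u_{\xi\xi}\ge\la_1/2$ at $x_0$.

Suppose that $x_0\in\Om$. Differentiating $W(\cdot,\xi)$ in the direction $\xi$ gives
\[
|u_{\xi\xi\xi}|\le C(|D^2u|+K)\le C|D^2u| .
\]
So $Lu_{\xi\xi}\ge-C$ by (\ref{second}). The function $v$ is affine in $Du$, with coefficients that are $C^2$ functions of $(x,u)$. Hence Lemma \ref{diff} gives $|Lv|\le C(1+\sum a_i|\la_i|)$. It also gives $LP\ge\sum a_i\la_i^2-C$. Altogether
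\[
0\ge LW\ge2K+\sum a_i\big(\la_i^2-C|\la_i|\big)-C\ge2K-C_3,
\]
where $C_3$ does not depend on $K$. We fix $K>\max\{1,C_3\}$ and conclude that $x_0\in\pa\Om$.

By (\ref{mixed}), every unit vector $\zeta$ satisfies at $x_0$
\[
u_{\zeta\zeta}-v(x_0,\zeta)=u_{\zeta'\zeta'}+(\zeta\cdot\nu)^2u_{\nu\nu}.
\]
The maximum of this expression is $\max\{T,u_{\nu\nu}\}$, where $T$ is the largest eigenvalue of the form $D^2u(x_0)$ restricted to the tangent space. By (\ref{large}) this maximum is at least $M-C$. For large $M$, Step 2 then forces $u_{\nu\nu}<T$ and $T\ge M-C$. We may therefore take $\xi=\tau$, a tangential eigenvector that belongs to $T$.

The function $v(\cdot,\tau)$ vanishes along the normal through $x_0$. So $W_\nu\ge0$ and (\ref{mixed}) give
\begin{equation}\label{hopf}
u_{\tau\tau\nu}\ge-C .
\end{equation}
Put $\kappa_\tau=\rho_{\tau\tau}\ge\kappa_{\min}$. Since $G=0$ on $\pa\Om$, we have $G_{\tau\tau}=\kappa_\tau G_\nu=\kappa_\tau u_{\nu\nu}+O(1)$. The vector $D^2\rho\,\tau$ is tangential, and the tangential part of $D^2u\,\tau$ is $T\tau$. Hence direct differentiation gives
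\[
G_{\tau\tau}=u_{\tau\tau\nu}+(2\kappa_\tau-\vp_z)T+O(1).
\]
Comparing the two expressions and using (\ref{hopf}), we arrive at
\[
(2\kappa_\tau-\vp_z)\,T\le\kappa_\tau u_{\nu\nu}+C .
\]
Under (a), this and (\ref{nna}) give $\gamma_0(M-C)\le C(\ep M+C_\ep+1)$, and a small $\ep$ bounds $M$. Under (b) we have $\kappa_\tau\ge c$, $\vp_z\le0$ and $u_{\nu\nu}<T$, so $T\le C$. In both cases $M\le C$. Since $|D^2u|\le(n-1)M$, the proof is complete.
\end{proof}

\section{Examples}

We show that both the conclusion and the exponent in Theorem \ref{main} are optimal. Throughout the section $\Om=B_1$ and $x=(x',x_n)$.

\subsection{The regularity of the solution}

\begin{example}\rm
Let $r=|x|$ and $u=(r-\frac12)_+^2$. This function is convex, and $u_\nu=\frac54-u$ on $\pa B_1$. For $r>\frac12$ its Hessian has the eigenvalue $2$ once and the eigenvalue $(2r-1)/r$ with multiplicity $n-1$. Hence $\sigma_k(D^2u)^{1/(k-1)}$ vanishes for $r<\frac12$ and equals $(r-\frac12)h(r)$ for $r>\frac12$, where $h$ is smooth and positive on $[\frac12,1]$. So (\ref{g}) holds, but $u\notin C^2$.
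\end{example}

\subsection{The exponent}

The right hand side in Proposition \ref{sharp} depends only on $x_n$ and is supported in thin slabs that accumulate at $\{x_n=0\}$. We shall trap any solution between $0$ and $x_n^2$. This leaves too little room for the derivatives in $x'$ to account for the size of $f$.

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\eta(t)=\exp(-1/(1-t^2))$ for $|t|<1$ and $\eta(t)=0$ otherwise. All positive powers of $\eta$ are smooth. For $j\ge1$ put $t_j=4^{-j}$ and $\ep_j=t_j/(2j)$. The intervals $I_j=[t_j-\ep_j,t_j+\ep_j]$ are disjoint. With $\delta=1/100$ define
\[
s(t)=\sum_{j\ge1}j\,\eta\Big(\frac{t-t_j}{\ep_j}\Big),\qquad f(x)=3^{-k}\delta^{k-1}\,x_n^{2k-2}\,s(x_n).
\]
On $I_j$, the derivative of $f^\theta$ of order $m\le2$ is bounded by $C_\theta\,j^{\theta+m}\,t_j^{(2k-2)\theta-m}$. If $\theta>1/(k-1)$, these bounds tend to zero as $j\to\infty$, so $f^\theta\in C^2$. If $\theta=1/(k-1)$, they tend to zero for $m\le1$ and are at most $Cj^3$ for $m=2$. So $f^{1/(k-1)}\in W^{2,p}$ for all $p<\infty$.

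Next we construct a subsolution. Let $\chi''=2+s$ with $\chi(0)=\chi'(0)=0$. Then $\chi\in W^{2,p}(-1,1)$ for all $p<\infty$. The integral of $s$ over $I_j$ is at most $t_j$, so $\int_0^ts\le\sum_{t_j<2t}t_j\le3t$ for $t>0$. Consequently
\[
|\chi'(t)|\le5|t|,\qquad t^2\le\chi(t)\le\tfrac52t^2 .
\]
Put $w=\frac13\chi(x_n)(1+\delta|x'|^2)$. For $\zeta=(\zeta',\zeta_n)\in\R^n$ we have, almost everywhere in $B_1$,
\[
3w_{\zeta\zeta}\ge2\delta x_n^2|\zeta'|^2-20\delta|x_n||\zeta'||\zeta_n|+(2+s)\zeta_n^2\ge\delta x_n^2|\zeta'|^2+(1+s)\zeta_n^2 .
\]
Thus $w$ is convex and $\sigma_k(D^2w)\ge f$. On $\pa B_1$,
\[
w_\nu+w=\tfrac13\Big[(x_n\chi'+\chi)(1+\delta|x'|^2)+2\delta\chi|x'|^2\Big]\le3x_n^2 .
\]
The function $x_n^2$ satisfies the boundary condition exactly, and $\sigma_k$ of its Hessian is zero.

Suppose now that $u\in C^{1,1}(\overline B_1)$ is an admissible solution. Lemma \ref{comp} gives
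\begin{equation}\label{trap}
0\le w\le u\le x_n^2 .
\end{equation}
On $\overline\Gamma_k$ we have
\begin{equation}\label{alg}
\sigma_k\le C\sigma_1(\sigma_1-\la_1)^{k-1}.
\end{equation}
Indeed, for $k=2$ this follows from $2\sigma_2\le\sigma_1^2-\la_1^2$. For $k\ge3$, fact 3 gives $|\la_1|\le\sigma_1$ and $|\la_i|\le\sigma_1-\la_1$ for $i\ge2$, and we estimate each monomial of $\sigma_k$.

Let $\Delta'$ be the Laplacian in $x'$, so that $\Delta'u\ge\sigma_1-\la_1$. Let $Q_j=\{|x'|<\frac12,\ |x_n-t_j|<\ep_j/2\}\subset B_1$. There $f\ge c\,j\,t_j^{2k-2}$. Since $\Delta u$ is bounded, (\ref{alg}) implies
\[
\Delta'u\ge c\,j^{1/(k-1)}t_j^2\qquad\text{almost everywhere in }Q_j,
\]
with $c>0$ independent of $j$. Fix a smooth function $\omega(x')\ge0$ with compact support in $\{|x'|<\frac12\}$ and with integral $1$. Integrating by parts and using (\ref{trap}), we obtain
\[
c\,j^{1/(k-1)}t_j^2\,\ep_j\le\int_{Q_j}\omega\,\Delta'u=\int_{Q_j}u\,\Delta'\omega\le C\,t_j^2\,\ep_j .
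\]
This is false for large $j$.
\end{proof}

\end{document}
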